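\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\dd{\textup{d}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[]{Gauss's sum, Vasilyev-type integrals,
and an identity of Zudilin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zudilin expressed a family of multiple integrals, which includes those of
Beukers and Vasilyev, as very-well-poised hypergeometric series. We prove
his theorem by showing that the two sides satisfy the same recurrence in the
dimension. For the integral the recurrence comes from the binomial theorem,
and for the series it comes from Gauss's ${}_2F_1$-summation. The argument
covers the whole range of parameters without analytic continuation, and it
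weakens one of the hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Define polynomials $Q_m$ by $Q_0=1$ and
\begin{equation}\label{eq:Q}
Q_m(x_1,\dots,x_m)=1-x_1\,Q_{m-1}(x_2,\dots,x_m),
\end{equation}
and consider, for integers $m\ge2$ and $n\ge0$, the integrals
\begin{equation}\label{eq:vas}
\int_{[0,1]^m}\frac{\prod_{i=1}^m x_i^n(1-x_i)^n}
{Q_m(x_1,\dots,x_m)^{n+1}}\,\dd x_1\cdots\dd x_m .
\end{equation}
The cases $m=2$ and $m=3$ are the basis of Beukers' version \cite{be} of
Ap\'ery's irrationality proofs \cite{ap} for $\zeta(2)$ and $\zeta(3)$.
Vasilyev \cite{va} conjectured that \eqref{eq:vas} is always a rational
linear combination of $1$ and of the values $\zeta(j)$ with $2\le j\le m$ and
$j\equiv m\pmod 2$. Zudilin \cite{zu} confirmed this by identifying a more
general integral $J_m$, which depends on $m+3$ complex parameters, with a
very-well-poised hypergeometric series. For other approaches to the linear
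forms \eqref{eq:vas}, see Zlobin \cite{zlo}, Salikhov and Frolovichev
\cite{sf}, and Fischler and Rivoal \cite{fr}.

We know of two proofs of the general identity. Zudilin's is an induction in
which the integral and the series are both converted into Barnes-type contour
integrals. Krattenthaler and Rivoal \cite{kr} expand $J_m$ into a
$\lceil m/2\rceil$-fold infinite series, which they recognize as a limit of
one side of a transformation of Andrews \cite{an1}. This requires a
convergence criterion for multiple series, and separate formulas for even and
odd $m$. Both proofs impose extra conditions on the parameters and remove them
afterwards by analytic continuation. Both also start from the innermost
variable $x_m$.

In this note we start from the outermost variable $x_1$. By \eqref{eq:Q} and
the binomial theorem, $J_m$ is a single series of integrals $J_{m-1}$ in which
$Q_{m-1}$ is raised to a \emph{non-negative integer} power. These correspond
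to \emph{terminating} very-well-poised series. Gauss's summation shows that
the very-well-poised series attached to $J_m$ has the same expansion, and the
identity follows by induction. Since everything terminates after the first
step, a single estimate suffices in all dimensions. That estimate is
Gauss's summation once more, and it proves the convergence of $J_m$ as well.
Apart from Gauss's summation, we use only the binomial theorem, the beta
integral and Stirling's formula.

The manipulation of the series is classical. It is Bailey's transform
\cite{ba1,ba2}, and its iteration is the case $q=1$ of the Bailey chain of
Andrews \cite{an2} (see also Paule \cite{pa}), which is a standard way to
obtain the transformation used in \cite{kr}. Our contribution is the
observation that, when the variables are taken in the above order, each
integration in $J_m$ is exactly one link of this chain, so that the multiple
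series never has to be formed.

The theorem is stated in Section~\ref{sec:zud}. The recurrences for the
series and for the integral are derived in Sections~\ref{sec:series}
and~\ref{sec:int}, and they are compared in Section~\ref{sec:proof}.

\section{Zudilin's identity}\label{sec:zud}

We write $(x)_0=1$ and $(x)_n=x(x+1)\cdots(x+n-1)$, and we regard $1/\Ga$ as
an entire function. Throughout, $h_0$ is a complex number which is not a
negative integer, so that $\Ga(1+h_0)$ is defined. Put
$$
w_n=(-1)^n\,\frac{(h_0+2n)\,\Ga(h_0+n)}{n!},\qquad
u_n(h)=\frac{(-1)^n\,(h)_n}{\Ga(1+h_0-h+n)},
$$
where $w_0=\Ga(1+h_0)$ also if $h_0=0$. The very-well-poised series in
question is
\begin{align}
F(h_0;h_1,\dots,h_r)&=\sum_{n=0}^\infty w_n\,u_n(h_1)\cdots u_n(h_r)
\label{eq:F}\\
&=\frac{\Ga(1+h_0)}{\prod_{j=1}^r\Ga(1+h_0-h_j)}\notag\\
&\qquad\times
{}_{r+2}F_{r+1}\left[\begin{matrix}h_0,\frac12h_0+1,h_1,\dots,h_r\\
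\frac12h_0,1+h_0-h_1,\dots,1+h_0-h_r\end{matrix};(-1)^{r+1}\right].\notag
\end{align}
(If a lower parameter is a non-positive integer, the first line gives the
meaning of the second expression.) It is symmetric in $h_1,\dots,h_r$.
Stirling's formula gives
\begin{equation}\label{eq:stirling}
\Ga(z+n)\sim n^z\,\Ga(n)\qquad(n\to\infty),
\end{equation}
whence $w_n=O(n^{\Re(h_0)})$ and $u_n(h)=O(n^{\Re(2h-1-h_0)})$. The summand in
\eqref{eq:F} is therefore $O(n^{-1-\delta})$, where
\begin{equation}\label{eq:delta}
\delta=(r-1)\Re(1+h_0)-2\Re(h_1+\dots+h_r),
\end{equation}
and the series converges absolutely if $\delta>0$.

The Vasilyev-type integral is
\begin{equation}\label{eq:J}
J_m(h_0;h_1,\dots,h_{m+2})=\int_{[0,1]^m}
\frac{\prod_{i=1}^m x_i^{h_{i+1}-1}(1-x_i)^{h_0-h_{i+1}-h_{i+2}}}
{Q_m(x_1,\dots,x_m)^{h_1}}\,\dd x_1\cdots\dd x_m,
\end{equation}
with the convention $J_0=1$. In the notation of \cite{kr}, this is
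$$
J_m\left[\begin{matrix}h_1,h_2,\dots,h_{m+1}\\
1+h_0-h_3,\dots,1+h_0-h_{m+2}\end{matrix};1\right].
$$
By \eqref{eq:Q}, we have $0<Q_m\le1$ on the open cube $(0,1)^m$.

\begin{Theorem}[Zudilin]\label{thm}
Let $m\ge1$, and suppose that
\begin{gather}
1+\Re(h_0)>\frac2{m+1}\sum_{j=1}^{m+2}\Re(h_j),\label{eq:c1}\\
\Re(1+h_0-h_{j+1})>\Re(h_j)>0\qquad\text{for }j=2,\dots,m+1.\label{eq:c2}
\end{gather}
If $m\ge2$, suppose also that
\begin{equation}\label{eq:c3}
\Re(1+h_0-h_1-h_2)>0.
\end{equation}
Then the integral \eqref{eq:J} converges absolutely, and
\begin{multline}\label{eq:zud}
J_m(h_0;h_1,\dots,h_{m+2})\\
=\prod_{j=2}^{m+1}\Ga(h_j)\cdot\prod_{j=1}^{m+1}\Ga(1+h_0-h_j-h_{j+1})
\cdot F(h_0;h_1,\dots,h_{m+2}).
\end{multline}
\end{Theorem}

Condition \eqref{eq:c1} says that $\delta>0$ for $r=m+2$. For $m=1$ it is
understood that the factor $\Ga(1+h_0-h_1-h_2)$ in \eqref{eq:zud} is defined.
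The integrals \eqref{eq:vas} correspond to $h_0=3n+2$ and
$h_1=\dots=h_{m+2}=n+1$, and these values satisfy the hypotheses for all
$m\ge2$.

\begin{Remark}
(1) In place of \eqref{eq:c3}, Theorem~1 of \cite{kr} assumes
$\Re(1+h_0-h_1-h_2)\ge\Re(h_3)$. This is more restrictive, since
$\Re(h_3)>0$ when $m\ge2$. Given \eqref{eq:c2} and $m\ge2$, condition
\eqref{eq:c3} is in fact necessary for the absolute convergence of $J_m$.
If it fails, then $\Re(h_1)>0$. Put $t=1-x_1$, so that $Q_m\le t+x_2$, and
fix $x_3,\dots,x_m$. Near $t=x_2=0$, the modulus of the integrand is at least
a positive multiple of
$t^{\Re(h_0-h_2-h_3)}x_2^{\Re(h_3)-1}(t+x_2)^{-\Re(h_1)}$. This function is
homogeneous of degree at most $-2$, hence not integrable.

(2) In the preprint of \cite{kr}, the product of the $\Ga(h_j)$ starts at
$j=3$. The case $m=1$, $h_1=0$ shows that this is a misprint. Formula
\eqref{eq:zud} agrees with \cite{zu}.
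\end{Remark}

\section{A recurrence for very-well-poised series}\label{sec:series}

We use Gauss's summation in the form
\begin{equation}\label{eq:gauss}
\frac1{\Ga(\ga-\al-\be)}\sum_{l=0}^\infty
\frac{(\al)_l\,(\be)_l}{l!\,\Ga(\ga+l)}
=\frac1{\Ga(\ga-\al)\,\Ga(\ga-\be)}.
\end{equation}
It holds, with absolute convergence, if $\Re(\ga-\al-\be)>0$ or if $\al$ is a
non-positive integer; see \cite[Theorem~2.2.2 and Corollary~2.2.3]{aar}. With
this normalization, no value of $\ga$ has to be excluded.

For an integer $k\ge0$ we have
\begin{equation}\label{eq:uk}
u_n(-k)=\frac{k!}{(k-n)!\,\Ga(1+h_0+k+n)}\quad\text{if }n\le k,\qquad
u_n(-k)=0\quad\text{if }n>k.
\end{equation}
Thus $F(h_0;-k,\dots)$ is a finite sum. The next proposition expands $F$ in
terms of such finite sums with one parameter fewer, and provides the initial
value.

\begin{Proposition}\label{prop:F}
{\em(i)} Let $r\ge2$. Suppose either that $h_1$ is a non-positive integer, or
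that $\Re(1+h_0-h_1-h_2)>0$ and the number $\delta$ in \eqref{eq:delta} is
positive. Then
\begin{equation}\label{eq:Frec}
F(h_0;h_1,\dots,h_r)=\frac1{\Ga(1+h_0-h_1-h_2)}
\sum_{k=0}^\infty\frac{(h_1)_k\,(h_2)_k}{k!}\,F(h_0;-k,h_3,\dots,h_r),
\end{equation}
and the sum over $k$ converges absolutely.

{\em(ii)} For every integer $k\ge0$ and every complex number $h$,
\begin{equation}\label{eq:init}
F(h_0;-k,h)=\frac1{\Ga(1+h_0-h+k)}.
\end{equation}
\end{Proposition}

The reason behind \eqref{eq:Frec} is the following product formula, whose
coefficients do not depend on $n$.

\begin{Lemma}\label{lem}
Suppose that $\Re(1+h_0-b-c)>0$, or that $b$ is a non-positive integer. Then,
for every $n\ge0$,
\begin{equation}\label{eq:prod}
u_n(b)\,u_n(c)=\frac1{\Ga(1+h_0-b-c)}
\sum_{k=0}^\infty\frac{(b)_k\,(c)_k}{k!}\,u_n(-k),
\end{equation}
and the series converges absolutely. In the first case, we also have
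\begin{equation}\label{eq:bound}
\sum_{k=0}^\infty\left|\frac{(b)_k\,(c)_k}{k!}\,u_n(-k)\right|
=O\big(n^{2\Re(b+c-1-h_0)}\big)\qquad(n\to\infty).
\end{equation}
\end{Lemma}

\begin{proof}
If $b$ is a non-positive integer and $b+n>0$, then $u_n(b)$ and all terms of
the series vanish. Otherwise, use \eqref{eq:uk} and put $k=n+l$. The series
becomes
$$
(b)_n\,(c)_n\sum_{l=0}^\infty
\frac{(b+n)_l\,(c+n)_l}{l!\,\Ga(1+h_0+2n+l)},
$$
and \eqref{eq:prod} follows from \eqref{eq:gauss}.

For \eqref{eq:bound}, write $z'$ for $\Re(z)$. By \eqref{eq:stirling} we have
$|\Ga(z+k)|\sim\Ga(z'+k)$ as $k\to\infty$. Hence, for all large $n$, the
left-hand side of \eqref{eq:bound} is at most a constant, independent of $n$,
times
$$
\sum_{k=n}^\infty\frac{\Ga(b'+k)\,\Ga(c'+k)}{(k-n)!\,\Ga(1+h_0'+k+n)}
=\frac{\Ga(1+h_0'-b'-c')\,\Ga(b'+n)\,\Ga(c'+n)}
{\Ga(1+h_0'-b'+n)\,\Ga(1+h_0'-c'+n)},
$$
where we have used \eqref{eq:gauss} again. By \eqref{eq:stirling}, this is
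$O(n^{2(b'+c'-1-h_0')})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
(i) Take $b=h_1$ and $c=h_2$ in \eqref{eq:prod}, multiply by
$w_nu_n(h_3)\cdots u_n(h_r)$, sum over $n$, and interchange the two
summations. If $h_1$ is a non-positive integer, the double sum is finite. In
the other case, \eqref{eq:bound} is the same bound as the one for
$u_n(h_1)u_n(h_2)$ which led to \eqref{eq:delta}. So the moduli of the terms
with a given $n$ have a finite sum which is $O(n^{-1-\delta})$, and the double
series converges absolutely.

(ii) We have $F(h_0;0)=1$, and we claim that $F(h_0;-k)=0$ for $k\ge1$. Put
$t_{-1}=0$ and $t_n=(-1)^n\binom{k-1}{n}/(1+h_0+n)_k$ for $n\ge0$. The identity
$$k(h_0+2n)=(k-n)(h_0+n)+n(h_0+k+n)$$
gives, for $0\le n\le k$,
$$
w_n\,u_n(-k)=(-1)^n\binom kn\frac{h_0+2n}{(h_0+n)_{k+1}}=t_n-t_{n-1},
$$
where for $n=0$ the factor $h_0$ is to be cancelled. Thus
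$F(h_0;-k)=t_k=0$. Now apply (i) with $r=2$, $h_1=-k$ and $h_2=h$. Only the
first term of the sum survives, and we obtain \eqref{eq:init}.
\end{proof}

\begin{Remark}
In the terminology of \cite{an2}, part (i) is Bailey's lemma for $q=1$. The
evaluation of $F(h_0;-k)$ is what is usually called the unit Bailey pair.
\end{Remark}

\section{A recurrence for the Vasilyev-type integral $J_m$}\label{sec:int}

The counterpart of \eqref{eq:Frec} for the integral reads as follows.

\begin{Proposition}\label{prop:J}
Let $m\ge1$, and assume \eqref{eq:c2}. Then the integral \eqref{eq:J}
converges absolutely and
\begin{multline}\label{eq:Jrec}
J_m(h_0;h_1,\dots,h_{m+2})\\
=\sum_{k=0}^\infty\frac{(h_1)_k\,(h_2)_k}{k!}\cdot
\frac{\Ga(h_2)\,\Ga(1+h_0-h_2-h_3)}{\Ga(1+h_0-h_3+k)}\,
J_{m-1}(h_0;-k,h_3,\dots,h_{m+2}),
\end{multline}
provided that this series converges absolutely when all the $h_j$ except
$h_1$ are replaced by their real parts.
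\end{Proposition}

\begin{proof}
On the open cube, \eqref{eq:Q} and the binomial theorem give
$$
Q_m(x_1,\dots,x_m)^{-h_1}
=\sum_{k=0}^\infty\frac{(h_1)_k}{k!}\,x_1^k\,Q_{m-1}(x_2,\dots,x_m)^k.
$$
Insert this into \eqref{eq:J}. Each term is integrable, by \eqref{eq:c2} and
$0<Q_{m-1}\le1$. In the $k$-th term, the integration over $x_2,\dots,x_m$
gives $J_{m-1}(h_0;-k,h_3,\dots,h_{m+2})$, and the integration over $x_1$
gives
$$
\int_0^1x_1^{h_2+k-1}(1-x_1)^{h_0-h_2-h_3}\,\dd x_1
=(h_2)_k\,\frac{\Ga(h_2)\,\Ga(1+h_0-h_2-h_3)}{\Ga(1+h_0-h_3+k)}.
$$
Taking the modulus of the $k$-th term before integrating amounts to replacing
$(h_1)_k$ by $|(h_1)_k|$ and the other $h_j$ by their real parts. The proviso
therefore says that the integrals of the moduli have a finite sum, and both
assertions follow from the Fubini--Tonelli theorem.
\end{proof}

\begin{Remark}
The binomial theorem and the beta integral are also the tools behind the
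recurrences in \cite[Section~4]{kr}, which are credited there to Zlobin.
Those recurrences remove the innermost variables and replace $h_1$ by $h_1+k$,
so that each step adds an infinite summation. In \eqref{eq:Jrec}, $h_1$ is
replaced by $-k$.
\end{Remark}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

We prove the following statement by induction on $m\ge1$.

\smallskip
\emph{Assume $\Re(h_0)>-1$, \eqref{eq:c2} and \eqref{eq:c3}. If \eqref{eq:c1}
holds, or if $h_1$ is a non-positive integer, then $J_m$ converges absolutely
and \eqref{eq:zud} holds.}
\smallskip

This contains the theorem for $m\ge2$, because \eqref{eq:c2} then gives
$\Re(1+h_0)>\Re(h_2+h_3)>0$.

Put $C=\prod_{j=2}^{m+1}\Ga(h_j)\,\Ga(1+h_0-h_j-h_{j+1})$. For every $k\ge0$
we have
\begin{equation}\label{eq:match}
\frac{\Ga(h_2)\,\Ga(1+h_0-h_2-h_3)}{\Ga(1+h_0-h_3+k)}\,
J_{m-1}(h_0;-k,h_3,\dots,h_{m+2})=C\,F(h_0;-k,h_3,\dots,h_{m+2}).
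\end{equation}
For $m=1$ this is \eqref{eq:init}. For $m\ge2$ it is the induction hypothesis
for the parameters $(h_0;-k,h_3,\dots,h_{m+2})$. These inherit \eqref{eq:c2},
and they satisfy \eqref{eq:c3} since $\Re(1+h_0+k-h_3)>\Re(h_2)>0$.

By \eqref{eq:match}, the series in \eqref{eq:Jrec} is, term by term, $C$ times
the sum over $k$ in \eqref{eq:Frec} with $r=m+2$. By
Proposition~\ref{prop:F}(i), it converges absolutely to
$$
C\,\Ga(1+h_0-h_1-h_2)\,F(h_0;h_1,\dots,h_{m+2}),
$$
which is the right-hand side of \eqref{eq:zud}. Our assumptions remain true
when all the $h_j$ except $h_1$ are replaced by their real parts, so the
series converges absolutely for those parameters too. Hence
Proposition~\ref{prop:J} applies, and the induction is complete.

It remains to treat $m=1$ under \eqref{eq:c1} and \eqref{eq:c2} alone. These
conditions say that $1+h_0-h_1-h_2-h_3$, $1+h_0-h_2-h_3$ and $h_2$ have
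positive real parts. By the symmetry of $F$, we may apply \eqref{eq:Frec} to
the pair $h_2,h_3$ in place of $h_1,h_2$. Together with \eqref{eq:init} and
\eqref{eq:gauss}, this yields Dougall's ${}_5F_4$-summation
\begin{align*}
\Ga(1+h_0-h_2-h_3)\,F(h_0;h_1,h_2,h_3)
&=\sum_{k=0}^\infty\frac{(h_2)_k\,(h_3)_k}{k!\,\Ga(1+h_0-h_1+k)}\\
&=\frac{\Ga(1+h_0-h_1-h_2-h_3)}{\Ga(1+h_0-h_1-h_2)\,\Ga(1+h_0-h_1-h_3)}.
\end{align*}
The right-hand side of \eqref{eq:zud} is therefore
$$
\frac{\Ga(h_2)\,\Ga(1+h_0-h_1-h_2-h_3)}{\Ga(1+h_0-h_1-h_3)}
=\int_0^1x^{h_2-1}(1-x)^{h_0-h_1-h_2-h_3}\,\dd x,
$$
and this absolutely convergent beta integral is $J_1(h_0;h_1,h_2,h_3)$. \qed

\def\refname{Bibliography}
\begin{thebibliography}{99}

\bibitem{an1} G. E. Andrews, \emph{Problems and prospects for basic
hypergeometric functions}, in: Theory and Application of Special Functions
(R.~Askey, ed.), Academic Press, New York, 1975, pp.~191--224.

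\bibitem{an2} G. E. Andrews, \emph{Multiple series Rogers--Ramanujan type
identities}, Pacific J. Math. \textbf{114} (1984), 267--283.

\bibitem{aar} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions},
Encyclopedia of Mathematics and its Applications, vol.~71, Cambridge
University Press, Cambridge, 1999.

\bibitem{ap} R. Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$},
Ast\'erisque \textbf{61} (1979), 11--13.

\bibitem{ba1} W. N. Bailey, \emph{Some identities in combinatory analysis},
Proc. London Math. Soc. (2) \textbf{49} (1947), 421--435.

\bibitem{ba2} W. N. Bailey, \emph{Identities of the Rogers--Ramanujan type},
Proc. London Math. Soc. (2) \textbf{50} (1948), 1--10.

\bibitem{be} F. Beukers, \emph{A note on the irrationality of $\zeta(2)$ and
$\zeta(3)$}, Bull. London Math. Soc. \textbf{11} (1979), 268--272.

\bibitem{fr} S. Fischler and T. Rivoal, \emph{Multiple zeta values, Pad\'e
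approximation and Vasilyev's conjecture}, Ann. Sc. Norm. Super. Pisa Cl. Sci.
(5) \textbf{15} (2016), 1--24.

\bibitem{kr} C. Krattenthaler and T. Rivoal, \emph{An identity of Andrews,
multiple integrals, and very-well-poised hypergeometric series}, Ramanujan J.
\textbf{13} (2007), 203--219; preprint arXiv:math/0312148.

\bibitem{pa} P. Paule, \emph{The concept of Bailey chains}, Actes du 18e
S\'eminaire Lotharingien, Publ. I.R.M.A. Strasbourg 358/S-18, 1988,
pp.~53--76.

\bibitem{sf} V. Kh. Salikhov and A. I. Frolovichev, \emph{On multiple
integrals represented as a linear form in
$1,\zeta(3),\zeta(5),\dots,\zeta(2k-1)$}, Fundam. Prikl. Mat. \textbf{11}
(2005), no.~6, 143--178; English transl., J. Math. Sci. \textbf{146} (2007),
5731--5758.

\bibitem{va} D. V. Vasilyev, \emph{On small linear forms for the values of the
Riemann zeta-function at odd points}, Preprint no.~1 (558), Nat. Acad. Sci.
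Belarus, Institute Math., Minsk, 2001.

\bibitem{zlo} S. Zlobin, \emph{Properties of coefficients of certain linear
forms in generalized polylogarithms}, arXiv:math/0511245.

\bibitem{zu} W. Zudilin, \emph{Well-poised hypergeometric service for
diophantine problems of zeta values}, J. Th\'eor. Nombres Bordeaux \textbf{15}
(2003), 593--626. The identity and its proof also appear in the extract
\emph{Multiple-integral representations of very-well-poised hypergeometric
series}, arXiv:math/0206177.

\end{thebibliography}

\end{document}
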